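\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\hm}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\vol}{vol}

\title[Sharp length distortion of volume-preserving Lipschitz maps]{Sharp length distortion of volume-preserving Lipschitz maps between arbitrary metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Meier and Rajala proved that an area-preserving $L$-Lipschitz map $f$ between metric surfaces satisfies $\ell(f\circ\gamma)\ge\frac{\pi}{8L}\ell(\gamma)$ for almost every curve $\gamma$. We prove such an estimate in every dimension $n>1$, for every metric space of $\sigma$-finite Hausdorff $n$-measure, with no assumption on topology, density or rectifiability. We also find the optimal constants. For general spaces the optimal constant is $\sup_{s>0}((1+s)^{1/n}-L)/s$, and it remains optimal for metric $n$-manifolds when $n\ge3$. For rectifiable spaces it is $L-(L^n-1)^{1/n}$, and for metric surfaces it is $L-\sqrt{L^2-1}$.
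\end{abstract}

\maketitle

\section{Introduction}

Fix real numbers $n>1$ and $L\ge1$, and let $\hm^n$ be the Hausdorff $n$-measure. A map $f\colon X\to Y$ between metric spaces is \emph{volume-preserving} if $\hm^n(f(A))=\hm^n(A)$ for every measurable $A\subset X$. Our estimates need only one inequality. We call $f$ \emph{volume-nondecreasing} if
\[
\hm^n(f(A))\ge \hm^n(A)\qquad\text{for every Borel set }A\subset X.
\]
As in \cite{MR}, a family of rectifiable curves in $X$ is \emph{exceptional} if there is $N\subset X$ with $\hm^n(N)=0$ such that $\hm^1(|\gamma|\cap N)>0$ for every $\gamma$ in the family. Here $|\gamma|$ is the image of $\gamma$. A property holds for \emph{almost every curve} if the rectifiable curves for which it fails form an exceptional family. Exceptional families have zero $p$-modulus for all $1\le p<\infty$. A \emph{metric surface} is a metric space that is homeomorphic to a connected $2$-manifold without boundary and in which compact sets have finite $\hm^2$-measure.

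The problem is to decide when a volume-preserving $L$-Lipschitz map satisfies
\begin{equation}\label{eq:BLD}
C\,\ell(\gamma)\le \ell(f\circ\gamma)\le L\,\ell(\gamma)\qquad\text{for almost every curve }\gamma,
\end{equation}
and with which constant $C>0$.

\subsection*{Previous results}
Creutz and Soultanis \cite[Proposition 4.1]{CS} treated the case $L=1$ for countably $n$-rectifiable spaces, with $C=1$. See \cite{LPQ} for recent rigidity theorems in that setting. Meier and Ntalampekos \cite{MN} treated metric surfaces under additional assumptions and asked about general metric surfaces. The best results known to us are due to Meier and Rajala \cite{MR}, who proved \eqref{eq:BLD} in two cases:
\begin{itemize}
\item $X$ and $Y$ are metric surfaces, with $C=\pi/(8L)$, and with $C=1$ if $L=1$ \cite[Theorem 1.4]{MR};
\item $X$ and $Y$ have locally finite $\hm^n$-measure and $X$ satisfies the lower Ahlfors bound $\hm^n(B(x,r))\ge ar^n$, with $C=a/(400L^n)$ \cite[Theorem 1.6 and Section 4]{MR}.
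\end{itemize}
They asked how much $\pi/(8L)$ can be improved, which weaker conditions can replace the lower Ahlfors bound, and in particular whether countable $n$-rectifiability can replace it \cite[Question 1.7]{MR}.

\subsection*{New results}
We answer these three questions. Put
\[
c_n(L)=\sup_{s>0}\frac{(1+s)^{1/n}-L}{s},\qquad\qquad C_n(L)=L-(L^n-1)^{1/n}.
\]

\begin{mainthm}[Arbitrary spaces]\label{thm:A}
Let $X$ be a metric space of $\sigma$-finite $\hm^n$-measure, let $Y$ be any metric space, and let $f\colon X\to Y$ be $L$-Lipschitz and volume-nondecreasing. There is a Borel set $N\subset X$ with $\hm^n(N)=0$ such that every curve $\gamma$ in $X$ parametrized by arc length satisfies
\[
|(f\circ\gamma)'|(t)\ge c_n(L)\qquad\text{for almost every $t$ with }\gamma(t)\notin N.
\]
In particular, \eqref{eq:BLD} holds with $C=c_n(L)$.
\end{mainthm}

\begin{mainthm}[Rectifiable spaces and surfaces]\label{thm:B}
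Let $X,Y,f$ be as in Theorem~\ref{thm:A}.
\begin{enumerate}
\item[(a)] If $n$ is an integer and $X$ is countably $n$-rectifiable, then \eqref{eq:BLD} holds with $C=C_n(L)$.
\item[(b)] If $n=2$ and $X$ is a metric surface, then for almost every curve $\gamma$,
\[
\bigl(L-\sqrt{L^2-1}\,\bigr)\,\ell(\gamma)\le\ell(f\circ\gamma)\le L\,\ell(\gamma).
\]
\end{enumerate}
\end{mainthm}

\begin{mainthm}[Sharpness]\label{thm:C}
Let $L\ge1$. In each of the following cases there are spaces $X,Y$ of the stated kind, and a volume-preserving $L$-Lipschitz bijection $f\colon X\to Y$ with Lipschitz inverse, such that $\ell(f\circ\gamma)=C\,\ell(\gamma)>0$ on a family of rectifiable curves of positive $p$-modulus for all $1\le p<\infty$.
\begin{enumerate}
\item[(a)] $n\ge2$ is an integer, $X,Y$ are $n$-dimensional normed spaces, and $C=C_n(L)$.
\item[(b)] $n>1$ is real, $X,Y$ are compact and Ahlfors $n$-regular, and $C=c_n(L)$.
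\item[(c)] $n\ge3$ is an integer, $X,Y$ have finite $\hm^n$-measure and are homeomorphic to any prescribed closed smooth $n$-manifold, and $C=c_n(L)$.
\end{enumerate}
\end{mainthm}

Thus all constants in Theorems \ref{thm:A} and \ref{thm:B} are optimal for every $L$. They satisfy
\begin{equation}\label{eq:constants}
\frac1{e\,nL^{n-1}}<c_n(L)\le\frac1{nL^{n-1}}<C_n(L).
\end{equation}
For the first inequality take $1+s=(nL/(n-1))^n$ and use $(1-1/n)^{n-1}>1/e$. The other two follow by comparing the concave function $u\mapsto u^{1/n}$ with its tangent line at $u=L^n$. Direct computation gives
\[
c_n(1)=\tfrac1n,\qquad C_n(1)=1,\qquad c_2(L)=\tfrac12C_2(L).
\]
The optimal constant for surfaces therefore exceeds $1/(2L)>\pi/(8L)$, and it tends to $1$ as $L\to1$. Dimension two is special: for $n\ge3$, a $1$-Lipschitz volume-preserving homeomorphism between metric $n$-spheres can divide the lengths of a non-exceptional family of curves by $n$, and by no larger factor.

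The $\sigma$-finiteness hypothesis holds whenever $X$ is $\sigma$-compact and $\hm^n$ is finite on compact sets, in particular for metric surfaces. Some countability assumption is needed, and one is implicit in \cite[Theorem 1.6]{MR}. Indeed, take uncountably many unit squares at mutual distance $2$ and collapse a segment in each. An $\hm^2$-null set is separable, so it meets only countably many of the squares.

\subsection*{Method}
The intrinsic proof in \cite{MR} rests on the following idea. If $f$ shortens a curve too much, then a long tube around the curve is mapped into a small set, which contradicts an upper density bound in $Y$. Planar topology or the Ahlfors bound is used there to show that the tube has large volume.

We keep this idea but get the volume from the curves themselves. If the shortened curves form a non-exceptional family, then a part of $\hm^n$ is an average of length measures on pieces of such curves. This step uses Rainwater's lemma \cite{Rai}, as in the theory of Alberti representations \cite{AM,Bate,Sch}. By the definition of Hausdorff measure, there are small sets $S$ with nearly the largest volume that their diameter allows. We form the tube by following all curves through $S$ a little further. This multiplies the volume by at least about $1+s$, while the image has diameter at most $(L+bs)\diam S$, where $b$ is the shortening factor. Only one set at one scale is needed, so no lower density bound enters.

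The proofs of Theorems \ref{thm:A} and \ref{thm:C} use only standard tools. Theorem~\ref{thm:B} uses results of Kirchheim \cite{Kir}, and part (b) also uses \cite[Corollary 1.9]{MR}. Both are stated in Section~\ref{sec:rect}.

\section{Preliminaries}

We write $d$ for all metrics when no confusion can arise, and $|A|$ for the Lebesgue measure of a Euclidean set $A$. Let $\hm^n_\delta(A)$ be the infimum of $\sum_i\alpha(\diam A_i)^n$ over countable covers of $A$ by sets of diameter at most $\delta$, where $\alpha=\alpha(n)$ is the usual normalizing constant. Then $\hm^n_\delta\uparrow\hm^n$ as $\delta\downarrow0$.

It suffices to consider curves defined on compact intervals. For a Lipschitz curve $\gamma$, the metric derivative $|\gamma'|(t)=\lim_{t'\to t}d(\gamma(t),\gamma(t'))/|t-t'|$ exists almost everywhere, and its integral is $\ell(\gamma)$. If $\gamma$ is parametrized by arc length, then $|\gamma'|=1$ almost everywhere, and the area formula for curves gives
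\begin{equation}\label{eq:time}
\hm^1(|\gamma|\cap N)=0\quad\Longrightarrow\quad|\gamma^{-1}(N)|=0.
\end{equation}
So the last assertion of Theorem~\ref{thm:A} follows from the first.

Until the end of Section~\ref{sec:rect}, let $X,Y,f$ be as in Theorem~\ref{thm:A}. Extend $f$ to an $L$-Lipschitz map between the completions $\bar X$ and $\bar Y$. Sets of finite $\hm^n$-measure are separable, so $\bar X$ is a Polish space.

\begin{lemma}\label{lem:compact}
There are compact sets $K_1,K_2,\ldots\subset\bar X$ such that $\hm^n(K_j)<\infty$, each $f|_{K_j}$ is volume-nondecreasing, and $\hm^n(X\setminus\bigcup_jK_j)=0$.
\end{lemma}

\begin{proof}
The space $X$ is a countable union of relatively Borel sets $A$ of finite measure. For each of them choose a Borel set $\tilde A\subset\bar X$ with $A\subset\tilde A$ and $\hm^n(\tilde A)=\hm^n(A)$. For Borel $B\subset\tilde A$ we have
\[
\hm^n(A)=\hm^n(A\cap B)+\hm^n(A\setminus B)\le\hm^n(B)+\hm^n(\tilde A\setminus B)=\hm^n(A).
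\]
Hence $\hm^n(A\cap B)=\hm^n(B)$, and so $\hm^n(f(B))\ge\hm^n(f(A\cap B))\ge\hm^n(B)$. Finite Borel measures on Polish spaces are inner regular, so each $\tilde A$ is a countable union of compact sets and a null set.
\end{proof}

The next lemma is a form of the classical theorem on upper convex densities; compare \cite[2.10.18]{Fed}.

\begin{lemma}\label{lem:density}
Let $K$ be one of the sets $K_j$, let $E\subset K$ be Borel with $\hm^n(E)>0$, and let $\kappa>1$.
\begin{enumerate}
\item[(i)] There are compact sets $S\subset E$ of arbitrarily small positive diameter with $\hm^n(S)>\kappa^{-1}\alpha(\diam S)^n$.
\item[(ii)] There are $\delta>0$ and a Borel set $E_1\subset E$ with $\hm^n(E_1)>0$ such that
\[
\hm^n(T)\le\kappa\alpha(\diam f(T))^n
\]
for every Borel set $T\subset E_1$ with $\diam f(T)\le\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $E$ is compact.

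(i) Otherwise there is $\delta>0$ such that $\hm^n(S)\le\kappa^{-1}\alpha(\diam S)^n$ for all compact $S\subset E$ of diameter at most $\delta$. Summing over covers of $E$ by such sets gives $\hm^n(E)\le\kappa^{-1}\hm^n_\delta(E)\le\kappa^{-1}\hm^n(E)$. This is impossible, since $0<\hm^n(E)<\infty$.

(ii) The compact set $W=f(E)$ has finite measure. Choose $\delta>0$ with
\[
\hm^n(W)-\hm^n_\delta(W)<(1-\kappa^{-1})\hm^n(E).
\]
Take a maximal disjoint family of Borel sets $V_i\subset W$ with $\diam V_i\le\delta$ and $\hm^n(V_i)>\kappa\alpha(\diam V_i)^n$. Its members have positive measure, so it is countable. Let $V$ be its union. Then
\[
\hm^n_\delta(W)\le\kappa^{-1}\hm^n(V)+\hm^n(W\setminus V)=\hm^n(W)-(1-\kappa^{-1})\hm^n(V),
\]
so $\hm^n(V)<\hm^n(E)$. Since $\hm^n(E\cap f^{-1}(V))\le\hm^n(V)$, the set $E_1=E\setminus f^{-1}(V)$ has positive measure. For $T$ as in the statement, maximality gives
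\[
\hm^n(T)\le\hm^n(f(T))\le\hm^n\bigl(\overline{f(T)}\setminus V\bigr)\le\kappa\alpha(\diam f(T))^n.\qedhere
\]
\end{proof}

We also recall Rainwater's lemma \cite{Rai} with its short proof.

\begin{lemma}\label{lem:rain}
Let $\mu$ be a finite Borel measure on a compact metric space $K$. Let $\MM$ be a nonempty, convex, weak$^*$ compact set of finite positive Borel measures on $K$, each singular with respect to $\mu$. Then there is a Borel set $N\subset K$ with $\mu(N)=0$ and $\nu(K\setminus N)=0$ for all $\nu\in\MM$.
\end{lemma}

\begin{proof}
For continuous $g\colon K\to[0,1]$ and $\nu\in\MM$ put $\Phi(g,\nu)=\int g\,d\mu+\int(1-g)\,d\nu$. Singularity gives $\inf_g\Phi(g,\nu)=0$ for each $\nu$. The function $\Phi$ is affine and continuous in each variable, and $\MM$ is compact and convex. By the minimax theorem \cite{Sion}, $\inf_g\sup_\nu\Phi=\sup_\nu\inf_g\Phi=0$. Choose $g_k$ with $\sup_\nu\Phi(g_k,\nu)\le2^{-k}$. Then $g_k\to0$ $\mu$-almost everywhere, and $g_k\to1$ $\nu$-almost everywhere for each $\nu\in\MM$. Take $N=\{x:g_k(x)\to1\}$.
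\end{proof}

\section{Proof of Theorem \ref{thm:A}}

Fix one of the sets $K=K_j$, let $\mu$ be the restriction of $\hm^n$ to $K$, and fix $0<b<c_n(L)$.

We encode pieces of curves on which $f$ is too slow as measures. Let $\FF$ be the set of positive Borel measures $\sigma$ on $[0,1]\times K$, including the zero measure, with the following two properties.
\begin{enumerate}
\item[(F1)] $\sigma(J\times K)\le|J|$ for every Borel set $J\subset[0,1]$.
\item[(F2)] For all $(t,x),(t',x')\in\spt\sigma$,
\[
|t-t'|\le d(x,x')\qquad\text{and}\qquad d(f(x),f(x'))\le b\,|t-t'|.
\]
\end{enumerate}
Both properties pass to weak$^*$ limits. For (F1), test against nonnegative continuous functions of $t$. For (F2), note that if $\sigma_i\to\sigma$, then every point of $\spt\sigma$ is a limit of points of $\spt\sigma_i$. All masses are at most $1$, so $\FF$ is a compact metrizable space. By the monotone class theorem, the function $\sigma\mapsto\sigma(\{(t,x):(\sigma,t,x)\in H\})$ is Borel for every Borel set $H\subset\FF\times[0,1]\times K$. This justifies the integrals below.

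Let $\MM$ be the set of measures on $K$ of the form
\begin{equation}\label{eq:nu}
\nu(B)=\int_\FF\sigma([0,1]\times B)\,dP(\sigma),
\end{equation}
where $P$ is a Borel probability measure on $\FF$. The map $P\mapsto\nu$ is affine and weak$^*$ continuous, so $\MM$ is convex and weak$^*$ compact.

\begin{prop}\label{prop:key}
Every $\nu\in\MM$ is singular with respect to $\mu$.
\end{prop}

\begin{proof}
Since $b<c_n(L)$, we can fix $s>0$ and then $\kappa>1$ such that
\begin{equation}\label{eq:choice}
\kappa^5(L+bs)^n<1+s.
\end{equation}
Suppose that the measure $\nu$ in \eqref{eq:nu} is not singular with respect to $\mu$.

\emph{Step 1: a set on which $\nu$ is almost a multiple of $\mu$.}
By the Lebesgue decomposition and Radon--Nikodym theorems, there are $a>0$ and a Borel set $E\subset K$ with $\mu(E)>0$ such that
\begin{equation}\label{eq:comparable}
a\mu(B)\le\nu(B)\le\kappa a\mu(B)\qquad\text{for all Borel }B\subset E.
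\end{equation}
By Lemma~\ref{lem:density}(ii), after shrinking $E$ we also have $\delta>0$ such that
\begin{equation}\label{eq:upper}
\mu(T)\le\kappa\alpha(\diam f(T))^n\qquad\text{for all Borel $T\subset E$ with }\diam f(T)\le\delta.
\end{equation}

\emph{Step 2: Lebesgue points in time.}
For $\sigma\in\FF$ define a measure on $\R$ by $m_\sigma(J)=\sigma((J\cap[0,1])\times E)$. By (F1) it is dominated by Lebesgue measure. For a compact interval $I\subset\R$, let $I^*$ be the concentric compact interval of length $(1+s)|I|$. For $k\in\mathbb N$, let $G_k$ be the set of pairs $(\sigma,t)\in\FF\times[0,1]$ such that
\begin{equation}\label{eq:good}
m_\sigma(I^*\setminus I)\ge\kappa^{-1}s\,m_\sigma(I)\qquad\text{for every compact interval $I\ni t$ with }|I|<1/k.
\end{equation}
As $m_\sigma$ has no atoms, it suffices to test intervals with rational endpoints. Hence $G_k$ is Borel. The sets $G_k$ increase with $k$.

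Suppose that $t$ is a Lebesgue point of the density of $m_\sigma$, and that the density is positive at $t$. Then $m_\sigma(I^*\setminus I)/m_\sigma(I)\to s$ as $I\ni t$ shrinks to $t$. Consequently, for every $\sigma$, we have $(\sigma,t)\in\bigcup_kG_k$ for $m_\sigma$-almost every $t$. Define measures on $E$ by
\[
\nu_k(B)=\int_\FF\sigma\bigl(\{(t,x):x\in B,\ (\sigma,t)\in G_k\}\bigr)\,dP(\sigma).
\]
By monotone convergence, $\nu_k(B)\uparrow\nu(B)$ for all Borel $B\subset E$. So the densities $d\nu_k/d\mu$ increase $\mu$-almost everywhere on $E$ to a function that is at least $a$. Fix $k$ such that $d\nu_k/d\mu\ge a/\kappa$ on a Borel set $E'\subset E$ of positive $\mu$-measure.

Lemma~\ref{lem:density}(i), applied to $E'$, gives a compact set $S\subset E'$ of diameter $r>0$ such that $r<1/k$, $(L+bs)r\le\delta$, and
\begin{equation}\label{eq:seed}
\nu_k(S)\ge\kappa^{-1}a\mu(S)\ge\kappa^{-2}a\alpha r^n.
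\end{equation}

\emph{Step 3: the tube.}
Put
\[
T=\{x\in E:\dist(f(x),f(S))\le bsr/2\}.
\]
Then $S\subset T$ and $\diam f(T)\le(L+bs)r$. By \eqref{eq:comparable} and \eqref{eq:upper},
\begin{equation}\label{eq:tubeupper}
\nu(T)\le\kappa^2a\alpha(L+bs)^nr^n.
\end{equation}
We claim that every $\sigma\in\FF$ satisfies
\begin{equation}\label{eq:claim}
\sigma([0,1]\times T)\ge\kappa^{-1}(1+s)\,\sigma\bigl(\{(t,x):x\in S,\ (\sigma,t)\in G_k\}\bigr).
\end{equation}
We may assume that the right side is positive. Then the compact set $Q=\spt\sigma\cap([0,1]\times S)$ contains a point $(t_0,x_0)$ with $(\sigma,t_0)\in G_k$. Let $I$ be the smallest interval containing the projection of $Q$ to $[0,1]$. The first inequality in (F2) gives $|I|\le r<1/k$. Since $t_0\in I$ and $Q\subset I\times E$, \eqref{eq:good} yields
\[
m_\sigma(I^*\setminus I)\ge\kappa^{-1}s\,\sigma(Q).
\]

Now let $(t,x)\in\spt\sigma$ with $t\in I^*\setminus I$ and $x\in E$. Some endpoint $t'$ of $I$ satisfies $|t-t'|\le sr/2$, and there is $x'\in S$ with $(t',x')\in Q$. The second inequality in (F2) gives $d(f(x),f(x'))\le bsr/2$. Thus $x\in T$. Such points $(t,x)$ do not lie in $Q$, so
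\[
\sigma([0,1]\times T)\ge\sigma(Q)+m_\sigma(I^*\setminus I)\ge\kappa^{-1}(1+s)\,\sigma(Q).
\]
This proves \eqref{eq:claim}.

Integrating \eqref{eq:claim} with respect to $P$ and using \eqref{eq:seed}, we obtain
\[
\nu(T)\ge\kappa^{-1}(1+s)\nu_k(S)\ge\kappa^{-3}(1+s)a\alpha r^n.
\]
Together with \eqref{eq:tubeupper}, this contradicts \eqref{eq:choice}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For each $j$ and each rational $b\in(0,c_n(L))$, let $\FF_{j,b}$ be the family defined above. Proposition~\ref{prop:key} and Lemma~\ref{lem:rain} give an $\hm^n$-null Borel set $N_{j,b}\subset K_j$ on which all the corresponding measures \eqref{eq:nu} are concentrated. Taking $P$ to be a Dirac mass, we get
\begin{equation}\label{eq:null}
\sigma\bigl([0,1]\times(K_j\setminus N_{j,b})\bigr)=0\qquad\text{for all }\sigma\in\FF_{j,b}.
\end{equation}
Define the null set
\[
N=\Bigl(X\setminus\bigcup_jK_j\Bigr)\cup\Bigl(X\cap\bigcup_{j,b}N_{j,b}\Bigr).
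\]

Let $\gamma$ be parametrized by arc length, and suppose that the conclusion fails. Then, for $t$ in a set of positive measure, we have $\gamma(t)\notin N$, $|\gamma'|(t)=1$ and $|(f\circ\gamma)'|(t)<c_n(L)$. For each such $t$ there are $i,j\in\mathbb N$ and rationals $b\in(0,c_n(L))$, $\theta\in(0,1)$ such that $\gamma(t)\in K_j\setminus N_{j,b}$ and
\[
\theta|t-t'|\le d(\gamma(t),\gamma(t')),\qquad d\bigl(f(\gamma(t)),f(\gamma(t'))\bigr)\le b\theta|t-t'|
\]
whenever $|t-t'|<1/i$. For fixed $(i,j,b,\theta)$ these conditions define a Borel set of times $t$, and there are countably many choices. So one choice works for all $t$ in a compact set $D$ with $|D|>0$ and $\diam D<1/i$.

Let $\sigma$ be the image of $\theta$ times Lebesgue measure on $D$ under the map
\[
t\mapsto\bigl(\theta(t-\min D),\gamma(t)\bigr).
\]
It satisfies (F1) and (F2), so $\sigma\in\FF_{j,b}$. It is nonzero and concentrated on $[0,1]\times(K_j\setminus N_{j,b})$. This contradicts \eqref{eq:null}.
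\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:rect}

In this section $n\ge2$ is an integer. A set is \emph{countably $n$-rectifiable} if it is covered, up to an $\hm^n$-null set, by countably many Lipschitz images of subsets of $\R^n$. For a norm $p$ on $\R^n$, let $B_p$ be its closed unit ball and $\hm^n_p$ its Hausdorff measure. We use three known facts.

\begin{enumerate}
\item[(K1)] \cite[Lemma 6]{Kir} We have $\hm^n_p(A)=\omega_n|A|/|B_p|$, where $\omega_n$ is the volume of the Euclidean unit ball.
\item[(K2)] \cite[Lemma 4 and Theorem 7]{Kir} Let $u$ be a Lipschitz map from a compact set $D\subset\R^n$ to a metric space, and let $\kappa>1$. There are a countable Borel partition $D=D_0\cup D_1\cup\cdots$ and norms $p_1,p_2,\ldots$ such that $\hm^n(u(D_0))=0$ and
\[
\kappa^{-1}p_i(x-y)\le d(u(x),u(y))\le\kappa\,p_i(x-y)\qquad(x,y\in D_i,\ i\ge1).
\]
\item[(S)] \cite[Corollary 1.9]{MR} Every metric surface contains a countably $2$-rectifiable set $R$ such that $\hm^1(|\gamma|\setminus R)=0$ for almost every curve $\gamma$.
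\end{enumerate}
In (S), the set $R$ is the complement of a purely $2$-unrectifiable part of the surface.

The constant $C_n(L)$ comes from the following inequality for norms.

\begin{lemma}\label{lem:norms}
Let $p,q$ be norms on $\R^n$ with $q\le Lp$ and $|B_q|\le|B_p|$. Then $q\ge C_n(L)\,p$.
\end{lemma}

\begin{proof}
Put $B=\{q\le L\}$. Then $B_p\subset B$ and $|B|\le L^n|B_p|$. Fix $v$ with $q(v)=L$, and let $\lambda=1/p(v)\in(0,1]$. Choose a linear functional $\xi$ with $|\xi|\le p$ and $\xi(v)=p(v)$.

By convexity, the map $x\mapsto\lambda v+(1-\lambda)x$ sends $B\cap\{\xi\ge0\}$ into $B\cap\{\xi\ge1\}$. Since $B$ is symmetric, it follows that $|B\cap\{|\xi|\ge1\}|\ge(1-\lambda)^n|B|$. As $B_p\subset B\cap\{|\xi|\le1\}$, we obtain
\[
L^{-n}\le\frac{|B_p|}{|B|}\le1-(1-\lambda)^n.
\]
Therefore $q(v)/p(v)=L\lambda\ge L-(L^n-1)^{1/n}$.
\end{proof}

\begin{lemma}\label{lem:pieces}
Let $R\subset X$ be countably $n$-rectifiable, and let $0<b<C_n(L)$. Up to a null set, $R$ is covered by countably many subsets of $\bar X$ on each of which $d(f(x),f(y))\ge b\,d(x,y)$.
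\end{lemma}

\begin{proof}
Choose $\kappa>1$ with $\kappa^{-4}C_n(\kappa^4L)\ge b$. A Lipschitz map from a subset of $\R^n$ into $\bar X$ extends to the closure of its domain. Hence, by Lemma~\ref{lem:compact}, $R$ is covered up to a null set by countably many sets $u(D)$, where $D\subset\R^n$ is compact and $u\colon D\to K_j$ is Lipschitz for some $j$.

Fix such a map $u$. Apply (K2) to $u$ and to $f\circ u$, obtaining partitions $(D_i)$ and $(D'_m)$. The set $u(D_0)$ is null. For $i\ge1$, the map $u$ is bi-Lipschitz on the compact set $\overline{D_i}$, so it maps Borel subsets of $D_i$ to Borel sets. Thus each set $A=D_i\cap D'_m$ with $i\ge1$ satisfies
\begin{equation}\label{eq:piece}
\hm^n(u(A))\le\hm^n(f(u(A))).
\end{equation}
In particular, $u(A)$ is null if $m=0$. It is also null if $|A|=0$.

In the remaining case, let $p$ and $q$ be the norms associated with $D_i$ and $D'_m$. Then $q(x-y)\le\kappa^2Lp(x-y)$ for $x,y\in A$. Since $|A|>0$, the set $A-A$ contains a neighborhood of $0$ by Steinhaus' theorem. Hence $q\le\kappa^2Lp$ on $\R^n$. Moreover, \eqref{eq:piece} gives $\kappa^{-n}\hm^n_p(A)\le\kappa^n\hm^n_q(A)$. By (K1), this means that $|B_{\kappa^2q}|\le|B_p|$.

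Lemma~\ref{lem:norms}, applied to $p$ and $\kappa^2q$ with constant $\kappa^4L$, gives $\kappa^2q\ge C_n(\kappa^4L)p$. So for $x,y\in A$,
\[
d\bigl(f(u(x)),f(u(y))\bigr)\ge\kappa^{-1}q(x-y)\ge\kappa^{-4}C_n(\kappa^4L)\,d(u(x),u(y))\ge b\,d(u(x),u(y)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
In case (a) let $R=X$, and in case (b) let $R$ be given by (S). Fix a rational $b\in(0,C_n(L))$, and let $A_1,A_2,\ldots$ be the sets from Lemma~\ref{lem:pieces}. By \eqref{eq:time}, almost every curve $\gamma$, when parametrized by arc length, satisfies $\gamma(t)\in\bigcup_iA_i$ for almost every $t$.

All but countably many points of $\gamma^{-1}(A_i)$ are accumulation points of that set. Computing both metric derivatives along $\gamma^{-1}(A_i)$, we get $|(f\circ\gamma)'|\ge b|\gamma'|$ almost everywhere. Hence $\ell(f\circ\gamma)\ge b\,\ell(\gamma)$ for almost every curve. A countable union of exceptional families is exceptional, so we may let $b\uparrow C_n(L)$.
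\end{proof}

\section{Proof of Theorem \ref{thm:C}}

In each example, the curves are the fibers of a product set on which $\hm^n$ is the product of arc length and a finite nonzero measure. Such a family has positive $p$-modulus for $1\le p<\infty$, by Fubini's theorem and H\"older's inequality.

\subsection{Normed spaces}
Let $\lambda=C_n(L)/L\in(0,1]$, so that $1-(1-\lambda)^n=L^{-n}$. On $\R^n$ put
\[
p(x)=\max\{\|x\|_1,\ |x_1|/\lambda\},\qquad q(x)=L\|x\|_1 .
\]
Then $q\le Lp$. The ball $B_p$ is the $\ell^1$-ball with two opposite tips removed, and these tips make up the fraction $(1-\lambda)^n$ of its volume. Hence $|B_p|=|B_q|$. By (K1), the identity $(\R^n,p)\to(\R^n,q)$ is volume-preserving. It multiplies the length of each segment parallel to $e_1$ by $q(e_1)/p(e_1)=L\lambda=C_n(L)$. This proves (a).

\subsection{Ahlfors regular spaces}
Let $Z=\{0,1\}^{\mathbb N}$ and $\tau=2^{-1/(n-1)}$. For $z\ne z'$ put $\rho(z,z')=\tau^k$, where $k$ is the length of the longest common initial word of $z$ and $z'$. This defines an ultrametric on $Z$. Let $\beta$ be the uniform product probability measure. A cylinder of level $k$, that is, the set of sequences with a given initial word of length $k$, has diameter $r=\tau^k$ and measure $2^{-k}=r^{n-1}$.

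Let $m$ be the product of Lebesgue measure and $\beta$ on $[0,1]\times Z$. For $0<c\le L$ define a metric on $[0,1]\times Z$ by
\[
d_{L,c}\bigl((t,z),(t',z')\bigr)=\max\bigl\{L\rho(z,z'),\ c|t-t'|+(L-c)\rho(z,z')\bigr\}.
\]

\begin{lemma}\label{lem:model}
Suppose that $1+s\le(L+cs)^n$ for all $s\ge0$, with equality for some $s_0\ge0$. Then the Hausdorff $n$-measure of $d_{L,c}$ equals $\alpha m$.
\end{lemma}

\begin{proof}
We first show that $m(S)\le(\diam S)^n$ for every compact set $S$. We may assume that the projection of $S$ to $Z$ has at least two points, since otherwise $m(S)=0$. Let $Z'$ be the smallest cylinder containing this projection, and let $r$ be its $\rho$-diameter. Let $Z_0,Z_1$ be its two subcylinders of the next level. Then $S$ has points over both of them, and $\rho=r$ on $Z_0\times Z_1$. Thus $\diam S\ge Lr$, and we can write $\diam S=(L+cs)r$ with $s\ge0$.

If $(t,z),(t',z')\in S$ with $z\in Z_0$ and $z'\in Z_1$, then $c|t-t'|+(L-c)r\le(L+cs)r$. That is, $|t-t'|\le(1+s)r$. Let $[a_i,b_i]$ be the smallest interval containing the first coordinates of the points of $S$ over $Z_i$. Then
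\[
(b_0-a_0)+(b_1-a_1)=(b_0-a_1)+(b_1-a_0)\le2(1+s)r.
\]
Since $\beta(Z_i)=r^{n-1}/2$, we get
\[
m(S)\le(1+s)r^n\le(L+cs)^nr^n=(\diam S)^n.
\]
It follows that $\hm^n\ge\alpha m$ on Borel sets.

Conversely, let $r=\tau^k$. The product of an interval of length at most $(1+s_0)r$ and a cylinder of level $k$ has diameter at most $(L+cs_0)r=(1+s_0)^{1/n}r$. The whole space is covered by at most $r^{1-n}\bigl(1+\frac1{(1+s_0)r}\bigr)$ such products. Letting $k\to\infty$ gives $\hm^n([0,1]\times Z)\le\alpha$. As $m$ is a probability measure, $\hm^n=\alpha m$.
\end{proof}

From now on let $c=c_n(L)$. By \eqref{eq:constants}, $0<c<1$. The pair $(L,c)$ satisfies the hypothesis of Lemma~\ref{lem:model}. The inequality holds by the definition of $c_n(L)$. If $L=1$, equality holds at $s_0=0$. If $L>1$, the quotient defining $c_n(L)$ tends to $-\infty$ as $s\to0$ and to $0$ as $s\to\infty$, so its positive supremum is attained at some $s_0>0$. The pair $(1,1)$ also satisfies the hypothesis, with $s_0=0$.

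Hence the identity
\[
([0,1]\times Z,\ d_{1,1})\longrightarrow([0,1]\times Z,\ d_{L,c})
\]
is volume-preserving. We have $d_{1,1}=\max\{|t-t'|,\rho\}$ and $c\,d_{1,1}\le d_{L,c}\le L\,d_{1,1}$. Balls of $d_{1,1}$ are products of intervals and cylinders, so both spaces are compact and Ahlfors $n$-regular. Each segment $[0,1]\times\{z\}$ has length $1$ in the domain and length $c$ in the target. This proves (b).

\subsection{Manifolds}
Let $n\ge3$, and let $M$ be a closed smooth $n$-manifold. We place a circular version of the previous example in $M$. We then extend both metrics so that, on the complement, they agree locally with a single Riemannian metric of finite volume.

\emph{Step 1: two pseudometrics.}
Identify an open subset of $M$ with $S^1\times\R^{n-1}$, where $S^1\subset\R^2$ is the unit circle. Choose closed balls $B_w\subset\R^{n-1}$, indexed by finite binary words $w$, such that $B_{w0}$ and $B_{w1}$ are disjoint subsets of the concentric ball $\frac12B_w$. Identify $Z$ with $\bigcap_k\bigcup_{|w|=k}B_w$ in the natural way, and put
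\[
K=S^1\times Z,\qquad U=M\setminus K.
\]
For each nonempty word $w$, choose a smooth function $\varphi_w\colon\R^{n-1}\to[0,1]$ that is supported in the interior of $B_w$ and equals $1$ on $\frac12B_w$. Regard $\varphi_w$ as a smooth function on $M$ that is independent of the $S^1$-coordinate and vanishes outside $S^1\times\R^{n-1}$. Choose a smooth map $\Theta\colon M\to\R^2$ with $\Theta(\theta,z)=\theta$ on $S^1\times B_\emptyset$. For $x,y\in M$ let
\[
\chi(x,y)=|\Theta(x)-\Theta(y)|,\qquad \tilde\rho(x,y)=\sup_{w\ne\emptyset}\tau^{|w|-1}|\varphi_w(x)-\varphi_w(y)|.
\]
These are continuous pseudometrics. For $z\in Z$, the value $\varphi_w(z)$ is $1$ if $z$ begins with $w$, and $0$ otherwise. Therefore $\tilde\rho((\theta,z),(\theta',z'))=\rho(z,z')$ on $K$. Put
\[
d_0=\max\{\tilde\rho,\chi\},\qquad d_0'=\max\{L\tilde\rho,\ c\chi+(L-c)\tilde\rho\}.
\]
Then $c\,d_0\le d_0'\le L\,d_0$.

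\emph{Step 2: a Riemannian metric on $U$.}
Consider the quadratic form
\[
g_0=|d\Theta|^2+\sum_{w\ne\emptyset}(d\varphi_w)^2
\]
on $U$. The sum is locally finite there, so $g_0$ is smooth. At each point at most one $d\varphi_w$ is nonzero, and where this happens $d\Theta$ has rank one. So $g_0$ has rank at most $2<n$ everywhere.

Fix a Riemannian metric $g_1$ on $M$. By the rank bound, the determinant of $L^2g_0+\eta g_1$ with respect to $g_1$ decreases to $0$ as $\eta\downarrow0$, locally uniformly on $U$. A partition of unity therefore gives a smooth function $\eta\colon U\to(0,\infty)$ such that the Riemannian metric $g=L^2g_0+\eta g_1$ satisfies
\[
\vol_g(U)\le\vol_{g_1}(M)<\infty.
\]
Let $d_g$ be its distance function on $U$, with value $\infty$ between different components. The maps $\Theta$ and $\varphi_w$ are $L^{-1}$-Lipschitz with respect to $d_g$. Hence
\begin{equation}\label{eq:dominate}
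\max\{d_0,d_0'\}\le L\,d_0\le d_g\qquad\text{on }U\times U.
\end{equation}

\emph{Step 3: gluing.}
Let $(\psi_j)_{j\ge1}$ be a locally finite partition of unity on $U$ by smooth functions with compact support in $U$, extended by zero to $M$. Put
\[
h=\sum_j\frac{2^{-j}\psi_j}{1+\max|d\psi_j|_g}.
\]
The function $h$ is continuous on $M$, zero on $K$, positive on $U$, and $1$-Lipschitz on $(U,d_g)$. Set $d_g(x,y)=\infty$ if $x$ or $y$ lies in $K$, and define
\[
\Delta(x,y)=\min\{d_g(x,y),\ h(x)+h(y)\}.
\]
The Lipschitz property of $h$ gives the triangle inequality, so $\Delta$ is a pseudometric on $M$. It is continuous, because $\Delta(x,y)\to0$ as $y\to x$ both for $x\in U$ and for $x\in K$. It vanishes on $K\times K$ and is positive on all other pairs of distinct points. Hence
\[
d_X=\max\{d_0,\Delta\},\qquad d_Y=\max\{d_0',\Delta\}
\]
are continuous metrics on $M$. Since $M$ is compact, they induce its topology. They satisfy $c\,d_X\le d_Y\le L\,d_X$. Let $f$ be the identity from $X=(M,d_X)$ to $Y=(M,d_Y)$.

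\emph{Step 4: volumes and lengths.}
Each point of $U$ has a neighborhood on which $\Delta=d_g$. By \eqref{eq:dominate}, $d_X=d_Y=d_g$ on that neighborhood. So both Hausdorff measures equal $\vol_g$ on $U$.

On $K$ we have $d_X=d_0$ and $d_Y=d_0'$. These are the metrics $d_{1,1}$ and $d_{L,c}$ with $|t-t'|$ replaced by the chordal distance on $S^1$. On sufficiently short arcs, chordal distance and arc length agree up to a factor arbitrarily close to $1$. By Lemma~\ref{lem:model}, both Hausdorff measures on $K$ therefore equal $\alpha\,\hm^1|_{S^1}\times\beta$.

Thus $X$ and $Y$ have finite measure, and $f$ is volume-preserving. Each circle $S^1\times\{z\}$, $z\in Z$, has length $2\pi$ in $X$ and length $2\pi c$ in $Y$. This proves (c) and completes the proof of Theorem~\ref{thm:C}. \qed

\end{document}
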